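\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\oH}{\overline H{}^*}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}

\title[$p$--local finite groups of given rank]{The number and the stable splitting of $p$--local finite groups over a $p$--group of given rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a $p$--group of rank $r$. We prove that the number of homotopy types of $p$--local finite groups over $S$ is bounded in terms of $p$ and $r$ alone, and that the same is true for $p$--local compact groups. For odd $p$ we also prove that the stable homotopy type of a $p$--local finite group over $S$ is determined by the image of its cohomology in $H^*(BS;\bF_p)$ modulo nilpotents.
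\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $S$ be a finite $p$--group. By the rank $r$ of $S$ we mean the largest rank of an elementary abelian subgroup, that is, the Krull dimension of $H^*(BS;\bF_p)$. Many finite groups $G$ have $S$ as a Sylow subgroup, but their $p$--completed classifying spaces $BG$ tend to coincide. Yagita \cite{Y}, who attributes the observation to Thomas and Green, stresses how few homotopy types occur for the extraspecial group $S=p_+^{1+2}$. For this group he reads off the stable splitting of $BG$ from the cohomology modulo nilpotents. In this paper we show that both phenomena hold for every $S$ (the second for odd $p$).

The $p$--local finite groups over $S$, which include the spaces $BG$ as well as exotic ones, were listed by Ruiz and Viruel \cite{RV} for $S=p_+^{1+2}$. Rank two was treated by D\'\i az, Ruiz and Viruel \cite{DRV} and by Craven and Glesser \cite{CG}, and groups of small order by Parker and Semeraro \cite{PS}. Outside the families for which such lists exist, no bound independent of the order of $S$ seems to have been known. Our main result, Theorem \ref{thm:main}, is that up to isomorphism there are at most
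\[ 2^{\,p^{(2r)^c}} \]
saturated fusion systems over $S$, where $c$ is an absolute constant. The same bound holds when $S$ is a discrete $p$--toral group, so it also covers compact Lie groups and $p$--compact groups. The count uses no classification theorem. The closest general result we know is the theorem of Symonds \cite{S} that $p$--groups of bounded rank have only finitely many cohomology rings.

Benson, Grodal and Henke \cite{BGH} proved, for odd $p$, that two saturated fusion systems $\cF_1\subset\cF_2$ over $S$ are equal if they agree on elementary abelian subgroups. We consider two systems with no inclusion between them. They need not be isomorphic, but we prove that their classifying spaces are stably equivalent (Theorems \ref{thm:stable} and \ref{thm:coh}). The reason is that every stable summand of $BS$ is seen by the cohomology modulo nilpotents. For $S=p_+^{1+2}$ this is visible in the computations of Hida and Yagita \cite{HY}.

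Section 2 recalls what we need about fusion systems. Sections 3 and 4 are group theory: we study groups whose elements of order $p$ (or $4$) are central, and count homomorphisms into groups of bounded rank. In Section 5 we find a characteristic subgroup $T$ of $S$ which plays the part of a maximal torus in all fusion systems over $S$ at once. The main theorem is proved in Section 6. Section 7 deals with stable splitting and Section 8 with cohomology. Section 9 gives an example, built from $7_+^{1+2}$, in which the stable equivalence does not come from a homotopy equivalence.

\section{$p$--local finite and compact groups over $S$}

Throughout, $q=p$ if $p$ is odd and $q=4$ if $p=2$. For a group $P$, we write $\Omega(P)$ for the \emph{set} $\{x\in P\mid x^q=1\}$, and $P^n$ for the subgroup generated by the $n$th powers. We put $c_g(x)=gxg^{-1}$, and $\Rep(X,G)$ is the set of conjugacy classes of homomorphisms $X\to G$.

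A \emph{discrete $p$--toral group} is a group $S$ with a normal subgroup $S^0\cong(\bZ/p^\infty)^\ell$ such that $S/S^0$ is a finite $p$--group. A reader interested only in finite groups may take $\ell=0$. These groups are locally finite, their subgroups and quotients are again discrete $p$--toral, and a proper subgroup is properly contained in its normalizer \cite[Section 1]{BLO2}. The word rank always refers to elementary abelian subgroups.

For saturated fusion systems we follow \cite{BLO1,BLO2}. Two fusion systems over $S$ are isomorphic if an automorphism of $S$ carries one to the other. A subgroup $Q$ is $\cF$--centric if every $\cF$--conjugate of $Q$ contains its centralizer in $S$. It is $\cF$--radical if $\Out_\cF(Q)$ has no nontrivial normal $p$--subgroup.

\begin{thm}[Broto--Levi--Oliver {\cite[Definition 2.2, Theorem 3.6]{BLO2}, \cite[Theorem 2.3]{BLO3}}]\label{thm:blo}
Let $\cF$ be a saturated fusion system over a discrete $p$--toral group $S$.
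\begin{enumerate}
\item Every subgroup is $\cF$--conjugate to a fully normalized one. If $Q$ is fully normalized, for example if $Q$ is normal in $S$, then $Q$ is fully centralized and $\Out_S(Q)$ is a Sylow $p$--subgroup of the finite group $\Out_\cF(Q)$.
\item A morphism $P\to S$ of $\cF$ with fully centralized image extends in $\cF$ to $PC_S(P)$.
\item Let $D$ be fully centralized. The morphisms between subgroups of $C_S(D)$ which extend in $\cF$ by the identity on $D$ form a saturated fusion system $C_\cF(D)$ over $C_S(D)$.
\item Every morphism of $\cF$ is a composite of restrictions of $\cF$--automorphisms of subgroups which are $\cF$--centric and $\cF$--radical.
\end{enumerate}
\end{thm}

By (1), every element of $\Aut_\cF(Q)$ has finite order.

Each saturated $\cF$ has a centric linking system, unique up to isomorphism (Chermak \cite{Ch}, Oliver \cite{O}, Levi--Libman \cite{LL}). So it has a $p$--complete classifying space $B\cF$, whose homotopy type depends only on the isomorphism class of $\cF$ and determines that class. If $G$ is a finite group, a compact Lie group or a $p$--compact group, then $BG\simeq B\cF$ for the fusion system $\cF$ of $G$ \cite{BLO1,BLO2}.

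We use one convention for estimates. Given the bound $r\ge1$ on the rank, a number is called \emph{small} if it is at most $p^{(2r)^c}$ for a constant $c$ which depends on nothing, in particular not on $p$, $r$, $S$ or $\cF$. Sums and products of two small numbers are small, and so is a small number raised to a power $(2r)^c$. We write $2^{\rm small}$ for a number at most $2^n$ with $n$ small. Thus $m^n$ is $2^{\rm small}$ whenever $m$ and $n$ are small.

\section{$q$--central groups}

\begin{thm}[Alperin \cite{A}]\label{thm:alp}
Let $S$ be a finite $p$--group, and let $E$ be maximal among the normal abelian subgroups of $S$ of exponent dividing $q$. Then $\Omega(C_S(E))=E$.
\end{thm}

A discrete $p$--toral group $K$ is called \emph{$q$--central} if $\Omega(K)\subset Z(K)$. This property passes to subgroups. For such a group we put
\[ K_j=\{x\in K\mid x^{p^j}=1\}. \]
The next two lemmas are essentially known (see Buckley \cite{Bu} and Gonz\'alez-S\'anchez--Weigel \cite{GW}). We include proofs which treat all primes together.

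\begin{lemma}\label{lem:central}
Let $K$ be $q$--central of rank at most $r$.
\begin{enumerate}
\item Each $K_j$ is a subgroup and $K/K_j$ is $q$--central. In particular $K_j/K_{j-1}$ is elementary abelian and central in $K/K_{j-1}$.
\item The map $x\mapsto x^p$ induces an injection of sets $K/K_{j+1}\to K/K_j$. Hence the numbers $d_j=\dim K_j/K_{j-1}$ satisfy $r\ge d_1\ge d_2\ge\cdots$.
\item $|K:K^{p^k}|\le p^{rk}$. If $K$ is finite, it is generated by $r$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
By local finiteness we may assume in (1) and (2) that $K$ is finite.

(1) By induction on $j$ it is enough to show that $K/K_1$ is $q$--central. Let $A/K_1$ be maximal among its normal abelian subgroups of exponent dividing $q$. Take $a\in A$ and $g\in K$, and write $g^{-1}ag=ab$ with $b\in A$. Since $a^p\in\Omega(K)$ is central and $[A,A]\subset K_1$, we have
\[ a^p=(ab)^p=a^pb^p[b,a]^{p(p-1)/2}. \]
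For odd $p$ this gives $b^p=1$. For $p=2$ it gives $b^4=1$, so $b$ is central, and again $b^2=1$. Thus $A/K_1$ is central in $K/K_1$, and it equals $\Omega(K/K_1)$ by Theorem \ref{thm:alp}.

(2) By (1) it is enough to show that $x^p=y^p$ if and only if $x^{-1}y\in K_1$. One direction is clear. Let $x^p=y^p$. By induction on $|K|$, applied to $K/K_1$, we have $y=xb$ with $b\in K_2$. For $p=2$ the element $b$ is central. For odd $p$ we have $[b,x]\in K_1$. In both cases $(xb)^p=x^pb^p$, so $b\in K_1$.

(3) If $K$ is finite, it contains $|K:K_k|$ different $p^k$th powers by (2), and $|K_k|\le p^{rk}$. The case $k=1$ bounds the number of generators. In general $K^{p^k}\supset K^0$, and we apply the finite case to a finite subgroup mapping onto $K/K^{p^k}$.
\end{proof}

\begin{lemma}\label{lem:mink}
Let $K$ be $q$--central, and let $\alpha$ be an automorphism of finite order which is trivial on $\Omega(K)$. Then the order of $\alpha$ is a power $p^k$, and $\alpha$ is trivial on $K/K_k$.
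\end{lemma}

\begin{proof}
By Lemma \ref{lem:central}(2), $\alpha$ is trivial on every $\Omega(K/K_j)$, hence on every $K_{j+1}/K_j$. So it has $p$--power order on each finite group $K_j$, and therefore on $K$.

For the last assertion we may assume that $K$ is finite. Suppose first that $\alpha^p=1$. By induction on $|K|$, applied to $K/K_1$, we know that $\alpha$ is trivial on $K/K_2$. For $x\in K$ write $\alpha(x)=xb$ and $\alpha(b)=bz$. Here $b\in K_2$ and $z\in K_1$, and $z=1$ if $p=2$. Then
\[ x=\alpha^p(x)=xb^pz^{p(p-1)/2}=xb^p, \]
so $b\in K_1$. For general $k$, induction shows that $\alpha^p$ is trivial on $K/K_{k-1}$, and we apply the first case to this group.
\end{proof}

The $p^k$th power map identifies $S^0/(S^0)_k$ with $S^0$. So the lemma shows that
\begin{equation}\label{eq:torus}
\text{an automorphism of $S^0$ of finite order which fixes $\Omega(S^0)$ pointwise is trivial.}
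\end{equation}
In particular $K^0$ is central in a $q$--central group $K$, and $\Inn(K)$ is finite.

\begin{lemma}\label{lem:E}
Let $S$ be a discrete $p$--toral group of rank at most $r$. There is a normal abelian subgroup $E$ with $\Omega(C_S(E))=E$. The group $K=C_S(E)$ is $q$--central, and $|S:K|=p^a$ with $a\le2r^2$. Moreover the following hold.
\begin{enumerate}
\item Every finite subgroup of $S$ is generated by $3r^2$ elements.
\item For $P\subset S$ we have $|P:P^{p^k}|\le p^{rk+2r^2}$.
\item An automorphism of $S$ of order prime to $p$ which is trivial on $E$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
For finite $S$ the subgroup $E$ is given by Theorem \ref{thm:alp}. In general put $C=C_S(\Omega(S^0))$. By \eqref{eq:torus}, $S^0$ is central in $C$, so the set $\Omega(C)$ is finite. Choose a finite subgroup $H\supset\Omega(C)$ with $HS^0=S$. Let $E\supset\Omega(S^0)$ be maximal among the normal abelian subgroups of $H$ of exponent dividing $q$. Then $E\subset C$, so $E$ is normal in $S$. Also $\Omega(C_S(E))\subset\Omega(C)\subset H$, so this set is $E$.

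The group $S/K$ embeds in $\Aut(E)$, which has order at most $q^{r^2}\le p^{2r^2}$. Now (1) and (2) follow from Lemma \ref{lem:central}(3), applied to the intersection with $K$. An automorphism as in (3) is trivial on $K$ by Lemma \ref{lem:mink}, and on $S/K$ because $S/K\subset\Aut(E)$. Since its order is prime to $p$, it is trivial.
\end{proof}

\section{Homomorphisms from a finite group}

In this section $X$ is a finite group with $t$ generators whose Sylow $p$--subgroups have order $p^e$. The proof of the following lemma is the successive approximation familiar from $p$--adic analytic groups. It fails only near the indices at which $d_j$ drops, and there are few of these.

\begin{lemma}\label{lem:H1}
Let $1\to K\to G\to X\to1$ be an extension, where $K$ is $q$--central of rank at most $r$. Then the homomorphic sections $X\to G$ form at most $p^{5ter^2}$ conjugacy classes under $K$.
\end{lemma}

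\begin{proof}
Finitely many sections generate a finite subgroup of $G$, so we may assume that $G$ is finite and that a section exists. Let $h_j$ be the number of classes of sections $X\to G$, where two sections are identified if they become conjugate under $K$ modulo $K_j$. Then $h_j=1$ for large $j$, and we must bound $h_0$. A section is determined by its values on $t$ generators, so
\[ h_{j-1}\le p^{rt}h_j. \]
Call $j\ge1$ regular if $j>e$ and $d_{j-e}=d_{j+3e}$. The sequence $d_j$ drops at most $r$ times, so at most $e+4er\le5er$ indices are not regular. It is therefore enough to prove $h_{j-1}=h_j$ for regular $j$.

Put $M=K_{j+e}/K_{j-e-1}$. We first show that $M$ is abelian. It has a central series with $2e+1$ elementary abelian factors $K_i/K_{i-1}$, on which $K$ acts trivially. If an automorphism $\beta$ of $M$ is such that $x^{-1}\beta(x)$ always lies at least $n\ge1$ steps lower in the series than $x$, then $\beta^p$ has this property with $n+1$ steps. Hence $p^{2e}$th powers of elements of $K$ centralize $M$. On the other hand, the $p^{2e}$th power map
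\[ K_{j+3e}/K_{j+e-1}\longrightarrow M \]
is injective by Lemma \ref{lem:central}(2), and it is bijective because $j$ is regular. So $M$ is abelian, and we write it additively.

Consider the subgroup $A=K_j/K_{j-e-1}$ and the quotient $B=K_{j+e}/K_{j-1}$ of $M$. By the same counting, multiplication by $p^e$ in $M$ induces an isomorphism $\mu\colon B\to A$. The composite of $\mu$ with $A\subset M\to B$ is multiplication by $p^e$ on $B$.

Now let $s$ and $s'$ be sections which agree modulo $K_j$, and let $X$ act on $M$ through $s$. The function $x\mapsto s'(x)s(x)^{-1}$ gives a $1$--cocycle $z$ with values in $A$. Its image in $B$ is $p^e\mu^{-1}(z)$. This is a coboundary, since $p^eH^1(X;B)=0$. So $s$ and $s'$ are conjugate modulo $K_{j-1}$, as required.
\end{proof}

\begin{cor}\label{cor:hom}
Let $G$ have a normal discrete $p$--toral subgroup $P$ of index $m$ and rank at most $r$. Then $\Hom(X,G)$ consists of at most $m^tp^{5t(e+1)r^3}$ conjugacy classes under $P$.
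\end{cor}

\begin{proof}
Apply Lemma \ref{lem:E} to $P$. The subgroup $K=P^{p^a}$ is $q$--central and normal in $G$, and its index is at most $mp^{4r^3}$. So there are at most $(mp^{4r^3})^t$ homomorphisms $X\to G/K$. The lifts of each of them are the sections of an extension of $K$ by $X$, and Lemma \ref{lem:H1} applies.
\end{proof}

\begin{cor}\label{cor:ext}
Let $S$ be a discrete $p$--toral group of rank at most $r$.
\begin{enumerate}
\item The subgroups of $S$ of order at most a given small number form a small number of conjugacy classes.
\item Let $P_1$ be normal in $P$, with $P/P_1$ a $p$--group of small order. The extensions to $P$ of a given homomorphism $\beta\colon P_1\to S$ form a small number of conjugacy classes under $S$.
\end{enumerate}
\end{cor}

\begin{proof}
If $|X|=p^n$, we may take $t=e=n$ in Corollary \ref{cor:hom}. There are at most $p^{n^3}$ groups of order $p^n$ \cite{Hi}, and (1) follows.

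For (2), put $X=P/P_1$ and $C=C_S(\beta(P_1))$. Fix one extension $\alpha_0$, and let $X$ act on $C$ through it. Any extension $\alpha$ gives a cocycle $g\mapsto\alpha(g)\alpha_0(g)^{-1}$ from $X$ to $C$, hence a section of $C\rtimes X\to X$. Sections conjugate under $C$ come from extensions conjugate under $C$. Apply Corollary \ref{cor:hom} to $C\rtimes X$.
\end{proof}

\begin{lemma}\label{lem:out}
Let $T$ be $q$--central of rank at most $r$, and let $W$ be a finite group. Then $|\Rep(W,\Out(T))|\le p^{137|W|^2r^{12}}$.
\end{lemma}

\begin{proof}
Suppose that $T$ is finite. By Lemma \ref{lem:mink}, the automorphisms which are trivial on $\Omega(T)$ form a normal $p$--subgroup $A$ of $\Aut(T)$, of index at most $p^{2r^2}$. By the same lemma, an elementary abelian subgroup of $A$ is trivial on $T/T_1$. It therefore embeds in $\Hom(T,T_1)$ and has rank at most $r^2$. So every subgroup of $A$ is generated by $3r^4$ elements, by Lemma \ref{lem:E}(1). Thus every subquotient $G$ of $\Aut(T)$ has a normal $p$--subgroup of index at most $p^{2r^2}$ and rank at most $3r^4$. Corollary \ref{cor:hom}, with $t\le|W|$ and $e+1\le|W|$, gives the stated bound for $\Rep(W,G)$.

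For infinite $T$, the group $\Aut(T)$ is the inverse limit of its images in the finite groups $\Aut(T_j)$, and $\Inn(T)$ is finite. So $\Out(T)$ is an inverse limit of groups $G$ as above. By compactness, two homomorphisms from $W$ are conjugate in the limit if they are conjugate in each term.
\end{proof}

\section{The Weyl group}

In this and the next section, $S$ is a discrete $p$--toral group of rank at most $r$. The subgroups constructed here depend only on $S$, not on a fusion system.

\begin{prop}\label{prop:D}
There are normal subgroups $D\subset R$ of $S$, of small order, with the following properties.
\begin{enumerate}
\item Every injective homomorphism $R\to S$ maps $D$ onto $D$. In particular $D$ is characteristic.
\item The group $T=C_S(D)$ is $q$--central, and $\Omega(T)\subset D$.
\item An automorphism of $S$ of order prime to $p$ which is trivial on $D$ is trivial.
\end{enumerate}
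\end{prop}

\begin{proof}
Take $E$, $K$ and $a$ from Lemma \ref{lem:E}, and write $q=p^\epsilon$. Let $C_i$ be the kernel of the action of $S$ on
\[ U_i=\Omega(K/K_i)=K_{i+\epsilon}/K_i. \]
The $p$th power map is an equivariant injection $U_{i+1}\to U_i$. So we have a chain of normal subgroups
\[ K=C_0\subset C_1\subset C_2\subset\cdots\subset S. \]
At most $a$ of these inclusions are strict. Hence $C_j=C_{j+2a}$ for some $j\le2a^2$. Put
\[ D=\langle\Omega(C_j)\rangle,\qquad m=j+2a+2,\qquad R=DK_m. \]
Since $E\subset D$, we have $T\subset K$, and (2) and (3) follow from Lemma \ref{lem:E}.

Next we bound the order. By Lemma \ref{lem:mink}, applied to $K/K_j$, each element of $\Omega(C_j)$ acts trivially on $K/K_{j+2}$. So in $\overline D=D/(D\cap K_{j+2})$ the image of $D\cap K$ is central, of index dividing $p^a$. By the transfer, $y\mapsto y^{p^a}$ is a homomorphism from $\overline D$ to its center. As $\overline D$ is generated by elements of order dividing $p^2$, its exponent divides $p^{a+2}$. Thus $D\cap K\subset K_{a+j+4}$, and $D$ and $R$ have small order.

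For (1), let $\varphi\colon R\to S$ be injective. The group $H=K_m\cap\varphi^{-1}(K)$ has index at most $p^a$ in $K_m$. Therefore $H_nK_{n-1}=K_n$ for all but at most $a$ of the indices $1\le n\le m$. Among the $a+1$ numbers $i=j,j+2,\ldots,j+2a$, we can choose one such that this holds for both $n=i+1$ and $n=i+2$. Then $H_{i+\epsilon}/H_i\cong U_i$. Since $\varphi$ preserves the orders of elements and maps $H$ into $K$, it induces an injection $H_{i+\epsilon}/H_i\to U_i$. This is a bijection, so every element of $U_i$ is represented by $\varphi(h)$ for some $h\in H_{i+\epsilon}$.

Let $x\in\Omega(C_j)$. As $C_i=C_j$, we have $[x,h]\in K_i$ for such $h$. Hence $[\varphi(x),\varphi(h)]$ has order dividing $p^i$. It lies in the normal subgroup $K$, and so it lies in $K_i$. This shows that $\varphi(x)\in C_i=C_j$. Therefore $\varphi(D)\subset D$, and equality holds because $D$ is finite.
\end{proof}

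The characteristic subgroup $T$ has small index, because $|S:T|\le|\Aut(D)|\le|D|^{3r^2}$. In the same way
\[ p^k=|S:C_S(R)| \]
is small. For every $P\subset S$, the subgroup $P^{p^k}$ lies in $C_S(R)\subset T$, and it has small index in $P$ by Lemma \ref{lem:E}(2). For a saturated fusion system $\cF$ over $S$, we call
\[ W_\cF=\Out_\cF(T) \]
the \emph{Weyl group} of $\cF$.

\begin{lemma}\label{lem:CF}
Every morphism of $C_\cF(D)$ is conjugation by an element of $T$.
\end{lemma}

\begin{proof}
The system $C_\cF(D)$ over $T$ is saturated by Theorem \ref{thm:blo}. Let $Q\subset T$ be centric and radical in it. The automorphisms of $Q$ in $C_\cF(D)$ are trivial on $\Omega(Q)\subset D$, so they have $p$--power order by Lemma \ref{lem:mink}. Since $Q$ is radical, they are inner. Then $N_T(Q)=QC_T(Q)=Q$, and so $Q=T$. The lemma follows from Theorem \ref{thm:blo}(4).
\end{proof}

The Weyl group of a $p$--local compact group controls fusion in the maximal torus \cite[Lemma 2.4]{BLO2}. The next theorem is a uniform analogue, which has content for finite groups too.

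\begin{thm}\label{thm:weyl}
Let $\cF$ be a saturated fusion system over $S$.
\begin{enumerate}
\item The Weyl group $W_\cF$ has small order.
\item Every $\varphi\in\Hom_\cF(P,S)$ agrees on $P^{p^k}$ with an element of $\Aut_\cF(T)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma \ref{lem:mink}, the elements of $\Aut_\cF(T)$ which are trivial on $\Omega(T)$ give a $p$--subgroup of $W_\cF$. Its index is at most $p^{2r^2}$. A Sylow $p$--subgroup of $W_\cF$ is $\Out_S(T)$, which has order at most $|S:T|$.

(2) Put $P_1=P^{p^k}$ and $P_2=\varphi(P_1)=\varphi(P)^{p^k}$. Both groups centralize $R$. Choose an $\cF$--isomorphism $\psi_1$ from $P_1$ to a fully centralized subgroup $P_3$, and put $\psi_2=\psi_1\varphi^{-1}\colon P_2\to P_3$. By Theorem \ref{thm:blo}(2), each $\psi_i$ extends in $\cF$ to $P_iR$. By Proposition \ref{prop:D}(1), both extensions map $D$ onto $D$. Composing one with the inverse of the other, we get an $\cF$--isomorphism
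\[ \chi\colon P_1D\to P_2D,\qquad \chi|_{P_1}=\varphi|_{P_1},\quad\chi(D)=D. \]
Since $D$ is fully centralized, $\chi|_D$ extends in $\cF$ to a morphism $\gamma$ on $DT$. It maps $T$ into $C_S(D)=T$, and it does so bijectively because each $T_j$ is finite. Now $\gamma^{-1}\chi$ is the identity on $D$ and maps $P_1$ into $T$. By Lemma \ref{lem:CF} it agrees on $P_1$ with $c_x$ for some $x\in T$. So $\varphi=\gamma c_x$ on $P_1$.
\end{proof}

We also need to locate the subgroups in Theorem \ref{thm:blo}(4). Here $D$ is used in the way that Thompson's critical subgroup is used in \cite{BGH}.

\begin{prop}\label{prop:Q}
There is a set $\cQ$ of subgroups of $S$, of small cardinality, with the following property. For every saturated $\cF$ over $S$, each $\cF$--centric and $\cF$--radical subgroup is $S$--conjugate to a member of $\cQ$.
\end{prop}

\begin{proof}
Let $Q$ be $\cF$--centric and $\cF$--radical. Let $Y$ be the subgroup $D$ given by Proposition \ref{prop:D} for the group $Q$. It is characteristic in $Q$ and has small order. By part (3) of that proposition, the kernel of $\Aut_\cF(Q)\to\Aut(Y)$ consists of elements of $p$--power order. Its image in $\Out_\cF(Q)$ is thus a normal $p$--subgroup, and so is trivial.

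It follows that an element of $C_S(Y)$ which normalizes $Q$ lies in $QC_S(Q)=Q$. So $Q$ is its own normalizer in the group $QC_S(Y)$, and we get
\[ C_S(Y)\subset Q\subset N_S(Y). \]
By Corollary \ref{cor:ext}(1), the number of choices for $Y$ up to conjugacy is small. For each $Y$, the $p$--group $N_S(Y)/C_S(Y)$ has small order, so it has a small number of subgroups.
\end{proof}

\section{The number of fusion systems over $S$}

Let $\cW$ be the set of subgroups of $\Out(T)$ which contain $\Out_S(T)$ and whose order is at most the bound in Theorem \ref{thm:weyl}(1). The group $\Aut(S)$ acts on $\cW$, and the map $\cF\mapsto W_\cF$ is equivariant. We count first the orbits on $\cW$ and then the fibers of this map.

\begin{lemma}\label{lem:orbits}
The number of orbits of $\Aut(S)$ on $\cW$ is $2^{\rm small}$.
\end{lemma}

\begin{proof}
Put $\overline S=S/T$ and $n=|\overline S|$. Let $\psi\colon\overline S\to\Out(T)$ be the outer action, and let $C$ be the centralizer of $\psi(\overline S)$ in $\Out(T)$.

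Say that $W,W'\in\cW$ have the same type if there is an isomorphism $\theta\colon W\to W'$ with $\theta\psi=\psi$. A type is given by the multiplication table of a group of small order together with a map from $\overline S$ to it. So the number of types is $2^{\rm small}$. Fix $W$. Each $W'$ of the same type is the image of a homomorphism $\theta\colon W\to\Out(T)$ with $\theta\psi=\psi$. If two such homomorphisms are conjugate in $\Out(T)$, the conjugating element lies in $C$. By Lemma \ref{lem:out}, the number of orbits of $C$ on $\cW$ is therefore $2^{\rm small}$.

The extensions of $T$ by $\overline S$ with outer action $\psi$ form $|H^2(\overline S;Z(T))|$ equivalence classes \cite[Theorem IV.6.6]{Br}. This cohomology group is killed by $n$ and is a subquotient of a product of $n^2$ copies of $Z(T)$. So its order is at most $n^{rn^2}$, which is $2^{\rm small}$. The preimage of $C$ in $\Aut(T)$ acts on the set of these classes, by changing the identification of the kernel with $T$. An automorphism of $T$ which fixes the class of $S$ extends to an automorphism of $S$. Hence a subgroup of index at most $n^{rn^2}$ in $C$ comes from $\Aut(S)$, and the lemma follows.
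\end{proof}

\begin{lemma}\label{lem:fibers}
For each $W\in\cW$, the number of saturated fusion systems $\cF$ over $S$ with $W_\cF=W$ is $2^{\rm small}$.
\end{lemma}

\begin{proof}
For $Q\in\cQ$, consider the homomorphisms $Q\to S$ which agree on $Q^{p^k}$ with an automorphism of $T$ whose class lies in $W$. Let $M(Q)\subset\Rep(Q,S)$ be the set of their classes. Up to conjugation by $T$ there are at most $|W|$ possible restrictions to $Q^{p^k}$. Each of them has a small number of classes of extensions to $Q$, by Corollary \ref{cor:ext}(2). So $M(Q)$ is small, and so is the disjoint union $M$ of the sets $M(Q)$.

Let $W_\cF=W$. By Theorem \ref{thm:weyl}(2), the classes of the elements of $\Hom_\cF(Q,S)$, for $Q\in\cQ$, form a subset of $M$. By Proposition \ref{prop:Q} and Theorem \ref{thm:blo}(4), these morphisms and the conjugations in $S$ generate $\cF$. So the subset determines $\cF$, and there are at most $2^{|M|}$ systems.
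\end{proof}

The two lemmas give our main theorem.

\begin{thm}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $p$ be any prime, and let $S$ be a finite $p$--group, or a discrete $p$--toral group, of rank at most $r$, where $r\ge1$. Then there are at most
\[ 2^{\,p^{(2r)^c}} \]
isomorphism classes of saturated fusion systems over $S$.
\end{thm}

\begin{cor}
The same number bounds the homotopy types of classifying spaces of $p$--local finite or compact groups over $S$. In particular it bounds the homotopy types of the spaces $BG$, where $G$ runs over all finite groups with Sylow $p$--subgroup $S$.
\end{cor}

\begin{cor}
Given $p$, $\ell$ and $m$, there are only finitely many homotopy types of classifying spaces of $p$--local compact groups over groups $S$ with $S^0\cong(\bZ/p^\infty)^\ell$ and $|S:S^0|\le m$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:out} with $T=S^0$, there are finitely many actions of $S/S^0$ on $S^0$ up to isomorphism. For each of them $H^2(S/S^0;S^0)$ is finite. So there are finitely many groups $S$, and Theorem \ref{thm:main} applies to each.
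\end{proof}

For a connected $p$--compact group, $S/S^0$ acts faithfully on $S^0$, so it embeds in $GL_\ell(\bZ/q)$ by \eqref{eq:torus}. Hence there are finitely many connected $p$--compact groups whose maximal torus has a given dimension. This was known as a consequence of their classification (see \cite[Proposition 8.17]{AG}).

\begin{rem}
It is necessary to count up to isomorphism. For odd $p$ and $S=(\bZ/p^n)^2$, the conjugates of $\mathrm{diag}(1,-1)$ in $\Aut(S)$ define distinct fusion systems, and their number grows with $n$. Both $p$ and $r$ must enter the bound, since the systems over $(\bZ/p)^r$ correspond to the subgroups of $GL_r(\bF_p)$ of order prime to $p$. We do not claim that the double exponential is the true order of growth.
\end{rem}

\section{Stable splitting}

From now on $S$ is finite, of rank at most $r$. We write $BP_+$ for the $p$--completed suspension spectrum of $BP$ with a disjoint base point. For finite $p$--groups $P$ and $Q$, let $A(P,Q)$ be the free $\bZ_p$--module on the conjugacy classes $[H,\varphi]$ of pairs with $H\subset P$ and $\varphi\in\Hom(H,Q)$. The element $[H,\varphi]$ stands for the transfer to $H$ followed by $B\varphi$, and composition is given by the double coset formula. Put $\Lambda=A(S,S)$.

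\begin{thm}[Carlsson \cite{Ca}, Lewis--May--McClure \cite{LMM}, Ragnarsson \cite{R}]\label{thm:segal}
The group of homotopy classes of maps $BP_+\to BQ_+$ is $A(P,Q)$. For each saturated fusion system $\cF$ over $S$ there is an idempotent $\omega_\cF\in\Lambda$, with image $B\cF_+$, such that
\begin{enumerate}
\item $\omega_\cF=\sum c_{H,\varphi}[H,\varphi]$ with all $\varphi$ in $\cF$, and $\sum c_{H,\varphi}|S:H|\equiv1 \pmod p$;
\item $\omega_\cF\circ B\varphi=\omega_\cF\circ B\iota$ for $\varphi\in\Hom_\cF(P,S)$, where $\iota\colon P\to S$ is the inclusion.
\end{enumerate}
\end{thm}

For a finite $p$--group $B$, let $L_B(Q)$ be the $\bF_p$--vector space with basis $\Rep(B,Q)$. These spaces were used by Martino and Priddy \cite{MP}, with $B$ running over all $p$--groups. We shall see that for a fixed $S$ one abelian group $B$ is enough to detect all summands.

The space $L_B(Q)$ is the quotient of $A(B,Q)/p$ by the span of the $[H,\psi]$ with $H\ne B$. By the double coset formula, $L_B$ is an additive functor for stable maps. The element $[H,\varphi]\in A(Q,Q')$ acts by
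\begin{equation}\label{eq:action}
[H,\varphi]\cdot\rho=\sum\varphi\, c_g\,\rho,
\end{equation}
where the sum is over the cosets $Hg$ with $g\rho(B)g^{-1}\subset H$. The number of terms is congruent to $|Q:H|$ modulo $p$.

\begin{thm}\label{thm:rad}
Let $B=(\bZ/q)^r$. Every nonzero idempotent of $\Lambda$ acts nontrivially on $L_B(S)$. Consequently the annihilator of $L_B(S)$ lies in the Jacobson radical of $\Lambda$.
\end{thm}

\begin{proof}
Let $e$ be a nonzero idempotent. We may assume that $e$ is primitive, so that its image $X$ has a local endomorphism ring.

We first pass to a dominant summand, as in Nishida \cite{N}. Choose a $p$--group $Q$ of least order such that $X$ is a retract of $BQ_+$, and let $f\in A(Q,Q)$ be the corresponding idempotent. Discarding all basis elements except the automorphisms of $Q$ defines a ring homomorphism
\[ A(Q,Q)\to\bZ_p[\Out(Q)]. \]
Each discarded element factors through a group smaller than $Q$. If $f$ were in the kernel, the identity of $X$ would be a sum of maps factoring through smaller groups. One of these maps would be invertible, contrary to the choice of $Q$. So the image of $f$ is a nonzero idempotent, and it stays nonzero modulo $p$. We write $x\mapsto\bar x$ for the map to $\bF_p[\Out(Q)]$.

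Take $E\subset Q$ as in Lemma \ref{lem:E}, with inclusion $\iota$. Let $U\subset\Out(Q)$ be the stabilizer of $\iota\in\Rep(E,Q)$. It is the image of the group of automorphisms which are trivial on $E$, so it is a $p$--group by Lemma \ref{lem:E}(3). Define a linear map
\[ \lambda\colon L_E(Q)\to\bF_p[\Out(Q)/U] \]
by $\lambda(\alpha\iota)=\bar\alpha U$ for $\alpha\in\Aut(Q)$, and by $\lambda=0$ on all other classes. We claim that
\begin{equation}\label{eq:lambda}
\lambda(x\cdot\iota)=\bar xU\qquad\text{for all }x\in A(Q,Q).
\end{equation}

It is enough to take $x=[H,\varphi]$. If $H=Q$ and $\varphi$ is an automorphism, this is the definition. If $H=Q$ and $\varphi$ is not injective, its kernel meets $\Omega(Z(Q))\subset E$ nontrivially. Then $\varphi\iota$ is not injective, and both sides vanish.

Let $H\ne Q$. If $E\not\subset H$, the sum \eqref{eq:action} is empty because $E$ is normal. Otherwise it has $|Q:H|$ terms, and these are obtained from any one of them by precomposing with the maps $c_h|_E$ for $h\in Q$. A class $\alpha\iota$ is unchanged by such precomposition, since $\alpha c_h=c_{\alpha(h)}\alpha$. So either $\lambda$ kills every term, or all $|Q:H|$ terms are equal. In both cases $\lambda(x\cdot\iota)=0$, which proves \eqref{eq:lambda}.

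Since $U$ is a $p$--group, every simple $\bF_p[\Out(Q)]$--module is a quotient of $\bF_p[\Out(Q)/U]$. Hence $\bar f\bar\alpha U\ne0$ for some $\alpha\in\Aut(Q)$. By \eqref{eq:lambda} we get $f\cdot\alpha\iota\ne0$. As $L_E$ is a functor, $eL_E(S)\cong fL_E(Q)\ne0$.

Choose $\rho\colon E\to S$ with $e\cdot\rho\ne0$. Its image $E'$ is abelian of exponent dividing $q$ and of rank at most $r$, so $E'$ is a quotient of $B$. By \eqref{eq:action}, precomposition with a surjection is an injective map of $\Lambda$--modules. So $e$ acts nontrivially on $L_{E'}(S)$, and therefore on $L_B(S)$.

Finally, the annihilator $I$ of $L_B(S)$ contains $p\Lambda$. If $I/p\Lambda$ were not nilpotent, it would contain a nonzero idempotent, and this would lift to an idempotent in $I$. So $I$ lies in the radical.
\end{proof}

Let $\Rep(B,\cF)$ be the set of homomorphisms $B\to S$ modulo composition with morphisms of $\cF$.

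\begin{lemma}\label{lem:ker}
For $\rho\in\Rep(B,S)$, the element $\omega_\cF\cdot\rho$ is a combination of $\cF$--conjugates of $\rho$ whose coefficients add up to $1$. The kernel of $\omega_\cF$ on $L_B(S)$ is spanned by the differences of $\cF$--conjugate homomorphisms. This holds for every finite $p$--group $B$.
\end{lemma}

\begin{proof}
The first assertion follows from Theorem \ref{thm:segal}(1) and \eqref{eq:action}. It shows that $v-\omega_\cF\cdot v$ lies in the span of the differences for every $v$. Conversely, the differences are killed by Theorem \ref{thm:segal}(2).
\end{proof}

\begin{cor}
The number of indecomposable stable summands of $B\cF$, counted with multiplicity, is less than $|\Rep((\bZ/q)^r,\cF)|$. In particular it is less than $p^{15r^5}$.
\end{cor}

\begin{proof}
Let $B=(\bZ/q)^r$. Write $\omega_\cF$ as a sum of orthogonal primitive idempotents, one of which splits off the sphere. By Theorem \ref{thm:rad}, each contributes to $\omega_\cF L_B(S)$. This space has dimension $|\Rep(B,\cF)|$ by Lemma \ref{lem:ker}. Now use Corollary \ref{cor:hom} with $m=1$, $t=r$ and $e\le2r$.
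\end{proof}

\begin{thm}\label{thm:stable}
Let $\cF_1$ and $\cF_2$ be saturated fusion systems over $S$. Suppose that $\Hom_{\cF_1}(A,S)=\Hom_{\cF_2}(A,S)$ for all abelian subgroups $A$ of exponent dividing $q$. Then $B\cF_1$ and $B\cF_2$ are stably homotopy equivalent.
\end{thm}

\begin{proof}
Write $\omega_i=\omega_{\cF_i}$. By Lemma \ref{lem:ker}, the two idempotents have the same kernel on $L_B(S)$ for $B=(\bZ/q)^r$. So $\omega_1(1-\omega_2)$ and $\omega_2(1-\omega_1)$ act as zero, and they lie in the radical by Theorem \ref{thm:rad}. Hence $\omega_1\omega_2\omega_1$ is invertible in $\omega_1\Lambda\omega_1$, and $\omega_2\omega_1\omega_2$ is invertible in $\omega_2\Lambda\omega_2$. Thus $\omega_2\omega_1$ is an equivalence from $(B\cF_1)_+$ to $(B\cF_2)_+$. We may cancel the sphere by the Krull--Schmidt theorem.
\end{proof}

\section{Cohomology modulo nilpotents}

In this section $p$ is odd. We write
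\[ \oH(X)=H^*(X;\bF_p)/\surd0, \]
where $\surd0$ is the ideal of nilpotent elements. The ring $H^*(B\cF;\bF_p)$ is the subring of $\cF$--stable elements of $H^*(BS;\bF_p)$, and it is the image of $\omega_\cF^*$ \cite{BLO1,R}. So $\oH(B\cF)$ is a subring of $\oH(BS)$.

\begin{thm}[Quillen {\cite[Theorems 7.1 and 10.2]{Q}}]\label{thm:quillen}
An element of $H^*(BS;\bF_p)$ is nilpotent if its restriction to every elementary abelian subgroup is nilpotent. Two homomorphisms from an elementary abelian $p$--group to $S$ are conjugate if they induce the same map on $\oH$.
\end{thm}

The second assertion is the stratification theorem, applied to a point of the variety of the elementary abelian group whose coordinates are linearly independent over $\bF_p$.

Let $A$ be elementary abelian. For $v=\sum c_\rho\rho\in L_A(S)$, put $v^*=\sum c_\rho\rho^*$. The transfer from a proper subgroup of $A$ is zero in mod $p$ cohomology. Therefore
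\begin{equation}\label{eq:coh}
\rho^*x^*=(x\cdot\rho)^*\qquad\text{for }x\in\Lambda,\ \rho\in\Rep(A,S).
\end{equation}
With Theorem \ref{thm:quillen}, this shows that $\Lambda$ acts on $\oH(BS)$.

\begin{lemma}\label{lem:indep}
If $v\in L_A(S)$ is nonzero, then $v^*\colon\oH(BS)\to\oH(BA)$ is nonzero.
\end{lemma}

\begin{proof}
The maps $\rho^*$ are distinct ring homomorphisms into the integral domain $\oH(BA)$. So they are linearly independent by Dedekind's lemma.
\end{proof}

\begin{thm}\label{thm:coh}
Let $p$ be odd and let $S$ be a finite $p$--group.
\begin{enumerate}
\item Every simple $\Lambda$--module is a composition factor of $\oH(BS)$.
\item Two saturated fusion systems $\cF_1$ and $\cF_2$ over $S$ agree on elementary abelian subgroups if and only if $\oH(B\cF_1)=\oH(B\cF_2)$ in $\oH(BS)$.
\item In that case $B\cF_1$ and $B\cF_2$ are stably homotopy equivalent. So the subring $\oH(B\cF)\subset\oH(BS)$ determines the complete stable splitting of $B\cF$.
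\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem \ref{thm:rad}, \eqref{eq:coh} and Lemma \ref{lem:indep}, every primitive idempotent acts nontrivially on $\oH(BS)$.

(2) Let $\iota\colon A\to S$ be the inclusion of an elementary abelian subgroup. Suppose that the two systems agree on such subgroups, and let $y\in H^*(B\cF_1;\bF_p)$. By Lemma \ref{lem:ker}, $\omega_2\cdot\iota$ is a combination of $\cF_1$--conjugates of $\iota$ with coefficient sum $1$. As $y$ is $\cF_1$--stable, \eqref{eq:coh} gives $\iota^*\omega_2^*y=\iota^*y$. So $\omega_2^*y-y$ is nilpotent by Theorem \ref{thm:quillen}. Thus $\oH(B\cF_1)\subset\oH(B\cF_2)$, and equality follows by symmetry.

Conversely, suppose that the two subrings are equal, and let $\varphi\in\Hom_{\cF_1}(A,S)$. Then $\varphi^*$ and $\iota^*$ agree on $\oH(B\cF_2)$, which is the image of $\omega_2^*$. By \eqref{eq:coh} and Lemma \ref{lem:indep} we get $\omega_2\cdot\varphi=\omega_2\cdot\iota$. So $\varphi$ is a morphism of $\cF_2$ by Lemma \ref{lem:ker}. Again we conclude by symmetry.

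(3) This is Theorem \ref{thm:stable}.
\end{proof}

\begin{rem}
For $p=2$ one cannot replace $q=4$ by $2$, and Theorem \ref{thm:coh}(3) fails. The groups $Q_8$ and $SL_2(\bF_3)$ have the same cohomology modulo nilpotents, but different $H^1(-;\bF_2)$.
\end{rem}

\section{An example for $p=7$}

Martino and Priddy \cite[Example 5.2]{MP} showed that stably equivalent classifying spaces need not be homotopy equivalent. We show that this can happen even under the hypothesis of Theorem \ref{thm:coh}(3).

Let $P=7_+^{1+2}$, with center $Z$, and put $V=P/Z$. The group $SL_2(\bF_7)$ acts on $P$, naturally on $V$ and trivially on $Z$. Let
\[ M=\langle u,w\mid u^{49}=w^{49}=1,\ wuw^{-1}=u^8\rangle. \]
Then $\Omega(M)=\langle u^7,w^7\rangle$ is central and $[M,M]=\langle u^7\rangle$. The $7$th power map gives an isomorphism $M/\Omega(M)\cong\Omega(M)$. Let $S$ be the central product of $P$ and $M$ in which $Z$ is identified with $\langle w^7\rangle$. It has order $7^6$.

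The group $PSL_2(\bF_7)$ has two conjugacy classes of subgroups isomorphic to $S_4$. Let $W_1,W_2\subset SL_2(\bF_7)$ be the preimages of representatives. Let them act trivially on $M$, and put $G_i=S\rtimes W_i$.

\begin{prop}
We have $\oH(BG_1)=\oH(BG_2)$ in $\oH(BS)$, and $BG_1$ and $BG_2$ are stably equivalent. They are not homotopy equivalent.
\end{prop}

\begin{proof}
For $x\in P$ and $y\in M$ we have $(xy)^7=y^7$. So $\Omega(S)=P\Omega(M)$. An elementary abelian subgroup of $S$ has image of dimension at most one in $\Omega(S)/\Omega(M)=V$. It therefore lies in $\langle x\rangle\Omega(M)$ for some $x\in P\setminus Z$.

Each $W_i$ has order $48$ and acts freely on the $48$ nonzero vectors of $V$, hence transitively. So for $g_1\in W_1$ there is $g_2\in W_2$ with $g_1(x)\in g_2(x)Z$. Then $g_1$ and $g_2$ agree on $\langle x\rangle\Omega(M)$ up to conjugation by an element of $P$. The same holds with the indices exchanged. Thus the two fusion systems agree on elementary abelian subgroups, and Theorem \ref{thm:coh} gives the first two assertions.

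Let $\alpha\in\Aut(S)$. It preserves $M=C_S(\Omega(S))$ and $Z=[\Omega(S),\Omega(S)]$. Since it preserves $[M,M]$, we have
\[ \alpha(u)\equiv u^\lambda,\qquad\alpha(w)\equiv w^\mu u^\nu\qquad\text{modulo }\Omega(M). \]
The relation $wuw^{-1}u^{-1}=u^7$ gives $\lambda\mu=\lambda$ in $\bF_7$, so $\mu=1$. As $\alpha$ preserves $Z=\langle w^7\rangle$, it is trivial on $Z$. Hence it acts on $V$ with determinant $1$.

An isomorphism between the two fusion systems would therefore conjugate $W_1$ to $W_2$ inside $SL_2(\bF_7)$, which is impossible. So $BG_1\not\simeq BG_2$.
\end{proof}

\end{document}
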